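\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\1{{\bf 1}}
\def\ch{{\rm ch}\,}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\h{{\mathfrak h}}
\def\pf{\noindent{\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large\bf A characterization of the rational superconformal\\[2pt]
vertex algebras of central charge $3/2$ and $3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the strongly rational $N=1$ vertex operator superalgebras with $c=\tilde c=3/2$ which have positive module weights or are sums of highest weight modules. They form two infinite series, with three exceptional algebras. This is the rational chiral form of a conjecture of Dixon, Ginsparg and Harvey. We also prove that every strongly rational $N=2$ vertex operator superalgebra with $c=\tilde c=3$ is a simple current extension of an orbifold of a rank two lattice superalgebra and two free fermions, by a rotation of order $1,2,3,4$ or $6$.

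2020MSC: 17B69
\end{abstract}

\section{Introduction}

It was long conjectured that a rational vertex operator algebra whose central charge $c$ and effective central charge $\tilde c$ equal one is $V_L$, $V_L^+$ or one of three polyhedral orbifolds (cf.\ \cite{K}). Dong and Mason characterized $V_L$ \cite{DM}. Dong and Jiang characterized $V_L^+$ \cite{DJ1}, \cite{DJ2} and the tetrahedral orbifold \cite{DJ3}. For strongly rational algebras the classification was completed in 2026 by Gannon and Rayhaun \cite{GR} and by Xu \cite{X}; see also \cite{CGG}.

The value $c=1$ is where the discrete series of the Virasoro algebra ends. For the $N=1$ and $N=2$ superconformal algebras the corresponding values are $3/2$ and $3$. Dixon, Ginsparg and Harvey \cite{DGH} proposed a list of all $N=1$ theories at $c=3/2$, and the $N=2$ theories at $c=3$ are expected to come from elliptic curves and their orbifolds. In this paper we prove the rational chiral forms of both statements.

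Let $F$ be the free fermion and let $V$ be a strongly rational $N=1$ superalgebra with $c=\tilde c=3/2$. Suppose that the nonvacuum irreducible modules of its even part have positive weights, or that $V$ is a sum of highest weight modules for the Neveu--Schwarz algebra. We show (Theorem \ref{main1}) that $V$ is one of
$$V_L\otimes F,\qquad (V_L\otimes F)^+,\qquad (F^{\otimes3})^K\quad (K=A_4,S_4,A_5),$$
where $L$ is a positive definite integral lattice of rank one. For a strongly rational $N=2$ superalgebra with $c=\tilde c=3$ neither extra hypothesis is needed. It is a simple current extension of $(V_L\otimes F^{\otimes2})^{\langle\sigma\rangle}$, where $L$ has rank two and $\sigma$ is a rotation of order $1,2,3,4$ or $6$ (Theorem \ref{main2}). Unitarity is not assumed in either theorem.

As in \cite{DJ2}, the main task for $N=1$ is to find one suitable primary vector. We do this without classifying characters or partition functions. By the Serre--Stark theorem, first used at $c=1$ by Kiritsis \cite{K}, the differences of the multiplicities of the degenerate modules form a periodic sequence. The null vector of the vacuum contributes a term $-1$. This term has to recur, which forces a second degenerate module to appear. Positivity then makes the sequence the Gram matrix of vectors of norm at most $2$, and one inequality shows that the null vector of the first such module vanishes.

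The later use of tensor categories and invariant theory follows the pattern of \cite{X} and \cite{CGG}, and Lemma \ref{twice} is a version of the singular vector argument of \cite{X}. The $N=2$ proof rests on the spectral flow of \cite{ScS}.

We should be clear about what is not proved. We assume $C_2$-cofiniteness throughout, we do not know how to drop both extra hypotheses for $N=1$, and we say nothing about these central charges without supersymmetry. Gannon and Rayhaun mention in \cite{GR} that they are preparing a classification at $c=3/2$ for the $N=1$ superalgebras which they call nice. As far as we know it has not appeared, and the present proof is independent of it.

The paper is organized as follows. Section 2 collects the results we use. In Sections 3 and 4 we search for a primary vector whose null descendant vanishes. Section 5 determines a subalgebra produced by this vector. Section 6 gives the main theorem for $N=1$, and Section 7 treats $N=2$.

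\section{Preliminaries}

Vertex operator superalgebras are $\frac12\Z$-graded, with even part $V_{\bar0}=\bigoplus_{n\in\Z}V_n$, and $Y(v,z)=\sum v_nz^{-n-1}$. A vertex operator algebra is {\em strongly rational} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type. A superalgebra $V$ is strongly rational if it is simple, $V_n=0$ for $n<0$, and $V_{\bar0}$ is strongly rational. Such a $V$ has a nondegenerate invariant bilinear form, and $Y(u,z)v\ne0$ for nonzero $u,v\in V$ \cite{DL}.

We put $\tilde c=c-24\lambda$, where $\lambda$ is the least conformal weight of an irreducible $V_{\bar0}$-module. So $\tilde c\ge c$, with equality exactly when no weight is negative. If a tensor product is strongly rational with $\tilde c=c$, then so are its factors.

\begin{theorem}\label{orb} Let $K$ be a finite group of automorphisms.

(1) {\rm\cite{CM}, \cite{R}, \cite{DRX}} If $U$ is a strongly rational vertex operator algebra, then so is $U^K$. Every irreducible $U^K$-module occurs in an irreducible $g$-twisted $U$-module for some $g\in K$.

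(2) {\rm\cite{Mc}} If $V$ is a strongly rational superalgebra, and $K$ is abelian and contains the parity automorphism, then $V$ is a simple current extension of $V^K$.
\end{theorem}

Moreover $\tilde c(U^K)=\tilde c(U)$. Indeed, the character of a $g$-twisted module at $it$ is a combination of traces of $g^{\pm1}$ on $U$-modules at $i/t$ \cite{DLM}, and these traces are bounded by the characters. Letting $t\to\infty$ shows that no twisted weight is smaller than $\lambda$.

\begin{lem}\label{join} Let $U$ be a strongly rational vertex operator algebra with $\tilde c=c$. Let $V,V'$ be superalgebras which are simple current extensions of $U$, with groups of simple currents $\Gamma,\Gamma'$. Suppose that $\Gamma$ and $\Gamma'$ have trivial mutual monodromy. Then $V$ and $V'$ lie in a simple current extension $\widetilde V$ with group $\Gamma+\Gamma'$, which is strongly rational with $\tilde c=c$.
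\end{lem}
\pf Write $M^\gamma$ for the simple currents. All monodromies on $\Gamma+\Gamma'$ are trivial, so the self-braiding and the twist are characters of this group. They agree and take values $\pm1$ on $\Gamma$ and on $\Gamma'$, hence everywhere. Therefore $\widetilde V=\bigoplus M^\gamma$ is a simple vertex operator superalgebra \cite{C}, \cite{CKL}. It contains $V$ and $V'$ by the uniqueness of simple current extensions. Its even part is rational and $C_2$-cofinite \cite{Y}, and none of its modules has a negative weight.

Let $0\ne a\in M^\gamma$ have weight $0$. The vectors of weight $0$ generate a commutative vertex algebra. In it $a$ is invertible, because $M^{-\gamma}$ is dual to $M^\gamma$. If $n$ is the order of $\gamma$, then $a^n$ is a nonzero multiple of $\1$. Differentiating gives $L(-1)a=0$, so $M^\gamma\cong U$. Thus $\widetilde V_0=\C\1$. Finally $L(1)\widetilde V_1=0$, since $L(1)$ preserves each $M^\gamma$. \qed

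\begin{lem}\label{lattice} Let $W$ be a strongly rational superalgebra with $c=\tilde c=r$. Suppose that $W_1$ has an abelian subalgebra $\h$ of dimension $r$ on which the invariant form is nondegenerate. Then $W\cong V_L$ for a positive definite integral lattice $L$ with $\h=\C\otimes L$.
\end{lem}
\pf By \cite{DM}, $W_1$ is reductive of rank at most $\tilde c$, and $W_{\bar0}$ is a lattice algebra if this rank equals $\tilde c=c$. A nilpotent element is orthogonal to its centralizer, so $\h$ has no nonzero nilpotent element. The semisimple parts of the elements of $\h$ therefore span a toral subalgebra of dimension $r$, which must be a Cartan subalgebra. The nilpotent parts centralize it, so they vanish. Hence $W_{\bar0}$ is a lattice algebra with Cartan subalgebra $\h$, and so is its simple current extension $W$. \qed

\medskip
An {\em $N=1$ structure} on $V$ is a vector $s\in V_{3/2}$ whose modes $G(r)=s_{r+1/2}$, together with the $L(n)$, represent the Neveu--Schwarz algebra. A vector is {\em primary} if it is killed by all $L(n),G(r)$ with $n,r>0$. A {\em descendant} is a sum of vectors in the images of the negative modes. Primary vectors are orthogonal to descendants.

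Let $c=3/2$ and $q=e^{2\pi i\tau}$. The Verma module of weight $h$ has character $q^hP(\tau)$, where
$$P(\tau)=q^{-1/16}\prod_{n\ge1}\frac{1+q^{n-1/2}}{1-q^n}=\frac{\eta(\tau)}{\eta(\tau/2)\eta(2\tau)},\qquad P(-1/\tau)=(-i\tau)^{-1/2}P(\tau).$$
It is reducible only if $h=m^2/2$ for an integer $m\ge0$. In that case its maximal submodule is the Verma module of weight $(m+1)^2/2$ \cite{IK}. We denote the irreducible quotient by $N_m$, with lowest weight vector of parity $m$. Thus
\begin{equation}\label{char}
\ch N_m=\big(q^{m^2/2}-q^{(m+1)^2/2}\big)P(\tau).
\end{equation}

The superalgebra $F=L(\frac12,0)\oplus L(\frac12,\frac12)$ is generated by $\phi\in F_{1/2}$ with $\phi_0\phi=\1$. Let $L$ be a positive definite integral lattice of rank one and $h\in\C\otimes L$ a unit vector. Then $s=h_{-1}\phi$ is an $N=1$ structure on $V_L\otimes F$. The automorphisms with $h\mapsto-h$, $\phi\mapsto-\phi$ are conjugate involutions which fix $s$. We write $(V_L\otimes F)^+$ for the fixed points of one of them.

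For $L=\Z$ we obtain $F^3=F^{\otimes3}$. Here $s$ is fixed by $\G=SO(3,\C)$, and
$$F^3=\bigoplus_{m\ge0}W_m\otimes N_m,\qquad (F^3)^{O(2)}=(M(1)\otimes F)^+,$$
where $W_m$ is the irreducible $\G$-module of dimension $2m+1$ and $M(1)$ is the Heisenberg algebra.

\begin{theorem}\label{cat} (1) The coefficients of an intertwining operator from $N_a\otimes N_b$ into an ordinary module span a direct sum of modules $N_k$.

(2) The functor $\Phi(B)=(B\otimes F^3)^{\G}$ is an equivalence between the commutative algebras with a rational $\G$-action, having finite multiplicities and $B^{\G}=\C$, and the $N=1$ superalgebras of CFT type which are direct sums of modules $N_k$. It sends $\O(\G/K)$ to $(F^3)^K$.
\end{theorem}

This combines the following results. By \cite{CMOY}, the $C_1$-cofinite modules form a vertex tensor category in which $N_a\boxtimes N_b\cong\bigoplus_{k=|a-b|}^{a+b}N_k$. This gives (1), as the span in question is $C_1$-cofinite. As in \cite{Mc}, the vertex operator of $F^3$ gives natural surjections $\Phi(W)\boxtimes\Phi(W')\to\Phi(W\otimes W')$ compatible with associativity and braiding. They are isomorphisms by the fusion product just quoted. Then (2) is the correspondence between extensions and commutative algebras \cite{CKM}, \cite{CMY}.

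\section{Search for a primary vector: I}

In Sections 3--6, $V$ is a strongly rational superalgebra with an $N=1$ structure and $c=\tilde c=3/2$. We consider two further conditions:

\medskip
(H) $V$ is a sum of highest weight modules for the Neveu--Schwarz algebra.

(P) Every irreducible $V_{\bar0}$-module other than $V_{\bar0}$ has positive lowest weight.

\medskip\noindent
Condition (H) is the analogue of the first standing hypothesis of \cite{DJ2}. Neither condition is assumed unless it is mentioned.

For a $V$-module $M$ write $\ch M/P=\sum_ha_M(h)q^h$. If $h$ is not of the form $m^2/2$ with an integer $m\ge1$, then $a_M(h)$ is a composition multiplicity, so $a_M(h)\ge0$. Put $\Theta=\ch V/P$, and let $d_m$ be the composition multiplicity of $N_m$ in $V$.

\begin{lem}\label{theta} There are even periodic functions $\psi_t$ on $\Z$, indexed by finitely many squarefree positive integers $t$, such that
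\begin{equation}\label{ss}
\Theta(\tau)=\frac12\sum_t\sum_{m\in\Z}\psi_t(m)q^{tm^2/2}.
\end{equation}
The function $\psi=\psi_1$ is integer valued, $\psi(m)=d_m-d_{m-1}$ for $m\ge1$, and $\psi(0)\le2$.
\end{lem}
\pf The character of $V$ is a modular function for a congruence subgroup \cite{Z}, \cite{DLN}. So $\Theta(2\tau)$, which is a power series in $q$, is a weakly holomorphic modular form of weight $1/2$ for some $\Gamma_1(n)$.

We show that it is holomorphic at the cusps. Since $\ch V(-1/\tau)$ is a combination of characters of $V_{\bar0}$-modules and $\tilde c=3/2$, we have $\Theta(iy)=O(y^{-1/2})$ as $y\to0$. By (\ref{char}), every composition factor of $V$ makes a positive contribution to $\Theta(iy)$. Taking $y=1/h$ shows that the multiplicity of the irreducible module of weight $h$ is $O(h)$. So the coefficients of $\Theta$ grow polynomially, which excludes poles at the cusps.

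By the theorem of Serre and Stark \cite{SS}, $\Theta(2\tau)$ is a combination of series $\sum_{m\in\Z}\chi(m)q^{um^2}$, with $u$ a positive integer and $\chi$ an even Dirichlet character. Grouping them by the squarefree part of $u$ gives (\ref{ss}). The formula for $\psi(m)$ follows from (\ref{char}).

Let $\ell$ be a common period. Then $\psi(0)=\psi(\ell)$ is an integer, and $\psi_t(0)=a_V(t\ell^2/2)\ge0$ for $t>1$. The constant term of (\ref{ss}) gives $\sum_t\psi_t(0)=2$. \qed

\begin{lem}\label{first} Suppose $V_{1/2}=0$. Then $\psi(1)=-1$, and there is a least $k\ge1$ with $d_k>0$. We have $k\ge2$. There is a primary vector $f$ of weight $k^2/2$ with $f_{k^2-1}f\ne0$.
\end{lem}
\pf We have $d_0=1$ and $d_1=0$, so $\psi(1)=-1$. By periodicity $d_{\ell+1}-d_\ell=-1$, so $d_\ell>0$.

For $0<h\le k^2/2$ let $X(h)$ be the submodule generated by the vectors of weight less than $h$. We claim that $X(h)$ is a direct sum of $N_0$ and irreducible Verma modules, and that the form is nondegenerate on it. This is clear for $X(1/2)=N_0$. If it holds for $h$, then $V=X(h)\oplus X(h)^\perp$. The space $X(h)^\perp\cap V_h$ consists of primary vectors, and the form is nondegenerate on it. For $h<k^2/2$ this space can be nonzero only if the Verma module of weight $h$ is irreducible. So the claim holds for $h+\frac12$.

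For $h=k^2/2$ the space $X(h)^\perp\cap V_h$ has dimension $d_k>0$. On it the invariant form is a nonzero multiple of the form $u_{k^2-1}v$, which is symmetric. So $f$ exists. \qed

\medskip
We keep the notation $k,f$ through Section 6. The next proposition is the goal of our search.

\begin{prop}\label{key} Suppose $V_{1/2}=0$ and that (H) or (P) holds. Then the submodule generated by $f$ is isomorphic to $N_k$.
\end{prop}

Under (H) the proof is short. In this case $V$ is spanned by primary vectors and descendants. A vector which is both primary and a descendant is orthogonal to all of them, so it is zero. Hence every highest weight submodule of $V$ is irreducible. The next section gives the proof under (P).

\section{Search for a primary vector: II}

In this section we assume (P) and $V_{1/2}=0$.

\begin{lem}\label{psd} There are vectors $v_i$, $i\in\Z$, in a Euclidean space such that $(v_i,v_j)=\psi(i-j)$.
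\end{lem}
\pf Let $M^j$ be the irreducible $V_{\bar0}$-modules, with $M^0=V_{\bar0}$ and $M^1=V_{\bar1}$. By (P), the entries $S_{0j}$ of the $S$-matrix are positive \cite{DJX}. If $M=M^j\oplus(M^1\boxtimes M^j)$ is a $V$-module, then $S_{1j}=S_{0j}$, and this number is the same for both summands. Otherwise $S_{1j}=-S_{0j}$ (see \cite{DNR}). Hence $\ch V(-1/\tau)=\sum_Mc_M\ch M(\tau)$, where $M$ runs over the irreducible $V$-modules and $c_M>0$.

Write $\psi_t(m)=\sum_{p\in\ell^{-1}\Z/\Z}\nu_t(p)e^{2\pi imp}$. Each $\nu_t$ is even. Poisson summation in (\ref{ss}) gives
$$\sum_Mc_M\sum_ha_M(h)q^h=(-i\tau)^{-1/2}\Theta(-1/\tau)=\frac12\sum_tt^{-1/2}\sum_{p\in\ell^{-1}\Z}\nu_t(p)q^{p^2/2t}.$$
Let $p\in\ell^{-1}\Z$ with $0<p<1$. Only $t=1$ contributes to the coefficient of $q^{p^2/2}$ on the right. So
$$\nu_1(p)=\sum_Mc_Ma_M(p^2/2)\ge0.$$
Also $\nu_1(0)$ is the mean value of $\psi$, which is $\lim d_m/m\ge0$. Thus the real matrix $(\psi(i-j))$ is positive semidefinite. \qed

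\begin{lem}\label{gram} We have $d_{k+1}\le1$.
\end{lem}
\pf We know that $\psi(1)=-1$, that $\psi(m)=0$ for $1<m<k$, and that $\psi(k)=d_k\ge1$. By Lemmas \ref{theta} and \ref{psd}, $|\psi(m)|\le\psi(0)\le2$ for all $m$. There are three cases.

If $\psi(0)=1$, then $v_{i+1}=-v_i$ and $\psi(m)=(-1)^m$. So $k=2$ and $d_3=0$.

If $\psi(0)=\psi(k)=2$, then $v_k=v_0$. So $\psi(k+1)=\psi(1)=-1$ and $d_{k+1}=1$.

Finally let $\psi(0)=2$ and $\psi(k)=1$. We must show that $\psi(k+1)\le0$. For $w=v_0+v_1-v_k-v_{k+1}$ we find
$$0\le(w,w)=4\psi(0)+4\psi(1)-4\psi(k)-2\psi(k-1)-2\psi(k+1)=-2\psi(k-1)-2\psi(k+1).$$
If $k\ge3$, then $\psi(k-1)=0$ and we are done. If $k=2$, then $\psi(3)\le1$, and equality forces $w=0$. But equality also gives $(w,v_0)=2-1-1-1\ne0$. So $\psi(3)\le0$. \qed

\begin{lem}\label{twice} If the submodule generated by $f$ is reducible, then $d_{k+1}\ge2$.
\end{lem}
\pf In that case it contains a nonzero primary descendant $u$ of weight $(k+1)^2/2$. Let $N$ be the submodule generated by $u$. Since $(u,u)=0$, we have $N\subset N^\perp$. The module $N_{k+1}$ is a composition factor of $N$, and also of $V/N^\perp$, which is the contragredient of $N$. \qed

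\medskip
Lemmas \ref{gram} and \ref{twice} complete the proof of Proposition \ref{key}.

\section{The subalgebra $(F^3)^K$ of $V$}

\begin{lem}\label{domain} If $\Phi(B)$ is a subalgebra of $V$, then $B$ is an integral domain.
\end{lem}
\pf We may assume that $B$ is finitely generated. Since $Y(u,z)v\ne0$ for nonzero $u,v\in V$, the product of two nonzero $\G$-stable ideals of $B$ is nonzero. The nilradical and the minimal primes are $\G$-stable, because $\G$ is connected. The lemma follows. \qed

\begin{theorem}\label{sub} Suppose $V_{1/2}=0$ and that (H) or (P) holds. Then $V$ has an $N=1$ subalgebra isomorphic to $(F^3)^K$, where $K=O(2)$ if $k=2$, and $K$ is $A_4$, $S_4$ or $A_5$ if $k\ge3$.
\end{theorem}
\pf By Proposition \ref{key} and Theorem \ref{cat}, the subalgebra generated by $s$ and $f$ is $\Phi(B)$, where $B$ is generated by a copy of $W_k$. By Lemma \ref{domain}, $B=\O(X)$ for an irreducible closed $\G$-stable subvariety $X\subset W_k$. All invariants are constant on $X$. Since $f_{k^2-1}f\ne0$, the quadratic invariant is a nonzero constant.

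Let $k=2$. Then $W_2$ is the space of traceless symmetric $3\times3$ matrices. The matrices in $X$ have the same characteristic polynomial and are not nilpotent. Being traceless, they have a simple eigenvalue $\mu$. The spectral projection for $\mu$ is given by one fixed polynomial in the matrix. It defines an equivariant morphism from $X$ onto the variety of symmetric idempotents of rank one, which is $\G/O(2)$. Hence $\O(\G/O(2))\subset B$.

Let $k\ge3$. The variety $X$ has a unique closed orbit $\G/K$. Here $K$ is reductive, and $K\ne\G$ because $0\notin X$. Since $d_1=d_2=0$, neither $W_1$ nor $W_2$ occurs in $B$ or in its quotient $\O(\G/K)$. So $W_1^K=W_2^K=0$. This excludes the cyclic and dihedral groups, $SO(2)$ and $O(2)$, and leaves $A_4,S_4,A_5$. The closed orbit thus has dimension $3=\dim\G$. It lies in the closure of every orbit in $X$, so $X=\G/K$. \qed

\section{Identification of $V$}

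We treat in turn the case $V_{1/2}\neq0$ and the two cases of Theorem \ref{sub}.

\begin{prop}\label{fermion} If $V_{1/2}\ne0$, then $V_{1/2}$ contains a vector $\phi$ with $\phi_0\phi=\1$. For any such $\phi$ we have $V=V_L\otimes F$, with $F$ generated by $\phi$ and $s=h_{-1}\phi$.
\end{prop}
\pf The form $u_0v$ on $V_{1/2}$ is symmetric and nondegenerate, so $\phi$ exists. It splits off a free fermion \cite{GS}, so that $V=W\otimes F$. The algebra $W_{\bar0}\otimes F_{\bar0}$ is an orbifold of $V_{\bar0}$. Hence $W$ is strongly rational with $c=\tilde c=1$.

Put $h=G(-\frac12)\phi$, so that $h_n=G(-\frac12)\phi_n+\phi_nG(-\frac12)$. Then $h_0\phi=\phi_0h$, while skew symmetry gives $h_0\phi=-\phi_0h$. So $h\in W_1$. Also $h_1h=\phi_1L(-1)\phi=\1$. By Lemma \ref{lattice}, $W=V_L$ with $\C h=\C\otimes L$.

Invariance of the form gives $G(\frac12)\phi=0$. Therefore $G(\frac12)h=\phi$ and $G(-\frac12)h=L(-1)\phi$. These relations show that $s$ and $h_{-1}\phi$ have the same singular operator products with $h$ and $\phi$. Their difference lies in the commutant of $M(1)\otimes F$, which is $\C\1$. So $s=h_{-1}\phi$. \qed

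\begin{prop}\label{dihedral} If $V_{1/2}=0$ and $V\supset(F^3)^{O(2)}$, then $V\cong(V_L\otimes F)^+$ for some $L$.
\end{prop}
\pf The subalgebra $(M(1)\otimes F)^+$ contains $F_{\bar0}=L(\frac12,0)$. Let $V=V(0)\oplus V(\frac12)\oplus V(\frac1{16})$ be the isotypic decomposition for it. By \cite{Mi}, $V^+=V(0)\oplus V(\frac12)$ is the fixed point subalgebra of an automorphism of order at most two, and $V(0)$ is that of an involution of $V^+$. By Theorem \ref{orb}, $U=V(0)_{\bar0}=C\otimes L(\frac12,0)$ is strongly rational with $\tilde c=c$, and $V^+$ is a simple current extension of $U$.

The simple current $C\otimes L(\frac12,\frac12)$ has trivial monodromy with $V^+$. It does not occur in $V^+$, because $V_{1/2}=0$. So Lemma \ref{join}, applied to $V^+$ and $C\otimes F$, gives a superalgebra $\widetilde V$ with an involution $\sigma$ such that $\widetilde V^\sigma=V^+$ and $\sigma\phi=-\phi$. By Proposition \ref{fermion}, $\widetilde V=V_L\otimes F$ and $s=h_{-1}\phi$. Since $\sigma s=s$, we have $\sigma h=-h$. Hence $V^+=(V_L\otimes F)^+$.

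It remains to show that $V(\frac1{16})=0$. We have $C=V_M^+$, where $M$ is the even sublattice of $L$, and $s\in V_M^-\otimes L(\frac12,\frac12)$. Suppose that $N\otimes L(\frac12,\frac1{16})\subset V$ for an irreducible $V_M^+$-module $N$. By \cite{DN}, $N$ lies in a twisted or an untwisted $V_M$-module.

In the twisted case the weights of $N\otimes L(\frac12,\frac1{16})$ are in $\frac18+\frac12\Z$, which is impossible in $V$. In the untwisted case $V_M^-\boxtimes N$ lies in the same irreducible $V_M$-module as $N$ \cite{A}. The modes of $s$ then preserve the weights of $N\otimes L(\frac12,\frac1{16})$ modulo $\Z$. But each $G(r)$ changes the weight by half an odd integer. So $Y(s,z)$ vanishes on this subspace, a contradiction. \qed

\begin{prop}\label{exc} If $d_1=d_2=0$ and $V\supset(F^3)^K$ with $K$ finite, then $V\cong(F^3)^{K'}$, where $K'$ is $A_4$, $S_4$ or $A_5$.
\end{prop}
\pf The even part of $F^3$ is the affine algebra of $sl_2$ at level $2$. Its irreducible modules are $F^3_{\bar0}$, $F^3_{\bar1}$ and a module of lowest weight $3/16$. Put $U=(F^3_{\bar0})^K$. By Theorem \ref{orb}, $V$ is a direct sum of irreducible $U$-modules, each of which occurs in a $g$-twisted $F^3_{\bar0}$-module for some $g\in K$.

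Up to conjugacy in $\G$ we have $g=e^{2\pi ixh_0}$ with $x\in\Q$. The irreducible $g$-twisted modules are obtained from the three untwisted ones by Li's $\Delta$-operator \cite{Li}, which replaces $L(0)$ by $L(0)+xh_0+x^2/2$. For the first two modules the resulting weights lie in
$$\tfrac12(x+n)^2+\tfrac12\Z\qquad(n\in\Z),$$
and for the third they lie in
$$\tfrac1{16}+\tfrac12(x+n)^2+\Z\qquad(n\in\tfrac12+\Z).$$
The second set does not meet $\frac12\Z$, because $y^2+\frac18\notin\Z$ for rational $y$. The first meets $\frac12\Z$ only if $x\in\Z$, that is, $g=1$.

So each irreducible $U$-submodule $N$ of $V$ is isomorphic to a submodule of $F^3$. In $V$ and in $F^3$ it generates the same irreducible $(F^3)^K$-module, namely the one induced from $N$. Hence $V$ is a direct sum of modules $N_m$, and $V=\Phi(B)$ for an integral domain $B\supset\O(\G/K)$.

Let $R$ be the fibre of $B$ over the base point of $\G/K$. Then $B=(\O(\G)\otimes R)^K$ and $R^K=\C$. The algebra $R$ is reduced, because $\O(\G)\otimes R$ is \'etale over $B$. It is integral over $\C$, and $K$ permutes its maximal ideals transitively. So $R=\O(K/K')$ for a subgroup $K'$, and $B=\O(\G/K')$. Since $d_1=d_2=0$, the group $K'$ is $A_4$, $S_4$ or $A_5$. \qed

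\medskip
We can now state the classification.

\begin{theorem}\label{main1} Let $V$ be a strongly rational vertex operator superalgebra with an $N=1$ structure and $c=\tilde c=3/2$. Suppose that (H) or (P) holds. Then $V$, with its $N=1$ structure, is isomorphic to one of
$$V_L\otimes F,\qquad(V_L\otimes F)^+,\qquad(F^3)^{A_4},\qquad(F^3)^{S_4},\qquad(F^3)^{A_5},$$
where $L$ is a positive definite integral lattice of rank one. Conversely, all these superalgebras are strongly rational, have $c=\tilde c=3/2$ and satisfy (H).
\end{theorem}
\pf If $V_{1/2}\ne0$, apply Proposition \ref{fermion}. Otherwise apply Theorem \ref{sub}, followed by Proposition \ref{dihedral} if $k=2$ and by Proposition \ref{exc} if $k\ge3$.

For the converse, $V_L\otimes F$ is strongly rational with $\tilde c=c$, and it is a unitary module for the Neveu--Schwarz algebra. The other superalgebras are finite orbifolds of these, so Theorem \ref{orb} applies. \qed

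\section{Identification in the case $N=2$}

In this section $V$ is a strongly rational superalgebra with $c=\tilde c=3$ and an {\em $N=2$ structure}. This consists of $J\in V_1$ and $s^\pm\in V_{3/2}$ generating the $N=2$ algebra with the conformal vector of $V$. As usual, $J_0$ is required to be diagonalizable. Write $G^\pm(r)=s^\pm_{r+1/2}$. We use the relations
\begin{equation}\label{n2}
\begin{gathered}
J_1J=\1,\qquad J_0s^\pm=\pm s^\pm,\qquad J_ns^\pm=0\ \ (n>0),\\
s^\pm_ns^\pm=0\ \ (n\ge0),\qquad s^+_2s^-=2\cdot\1,\qquad s^+_1s^-=2J.
\end{gathered}
\end{equation}

\begin{lem}\label{rat} For some even $m>0$, the current $J$ belongs to a lattice subalgebra $V_{m\Z J}$ of $V_{\bar0}$.
\end{lem}
\pf We first show that if $x\in V_1$ and $x_0s^-=0$, then $J_1x=0$. Skew symmetry gives $G^-(-\frac12)x=L(-1)y$, where $y=G^-(\frac12)x\in V_{1/2}$. Apply $G^+(\frac32)$. The left side becomes $2L(1)x+2J_1x=2J_1x$. The right side becomes $2G^+(\frac12)y$, which is zero by invariance of the form.

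Let $\h$ be a Cartan subalgebra of $V_1$ containing $J$. By \cite{Ma}, $\h$ is spanned by a positive definite even lattice $\Lambda$ with $V_\Lambda\subset V_{\bar0}$. All $\h$-weights of $V$ lie in the dual lattice. Let $\h'$ be the smallest subspace of $\h$ which contains $J$ and is spanned by elements of $\Lambda$. The weights of the components of $s^-$ all take the value $-1$ at $J$. By minimality they have a common restriction $\beta$ to $\h'$.

If $\dim\h'>1$, there is a nonzero $x\in\Lambda\cap\h'$ with $\beta(x)=0$. Then $x_0s^-=0$, so $J$ is orthogonal to $x$. Since $x$ has positive norm, this contradicts the minimality of $\h'$. So $J$ is a multiple of a vector in $\Lambda$. As $\beta(J)=-1$, it is a rational multiple. \qed

\begin{theorem}\label{main2} Let $V$ be a strongly rational vertex operator superalgebra with an $N=2$ structure and $c=\tilde c=3$. Then there are a positive definite integral lattice $L$ of rank two, an isotropic basis $x^+,x^-$ of $\C\otimes L$, and an automorphism $\sigma$ of $V_L\otimes F^{\otimes2}=V_L\otimes V_{\Z J}$ of order $n\in\{1,2,3,4,6\}$ with the following properties.

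(1) $\sigma e^{\pm J}=\zeta^{\pm1}e^{\pm J}$ and $\sigma x^\pm=\zeta^{\mp1}x^\pm$, where $\zeta=e^{2\pi i/n}$.

(2) The subalgebra of $V$ on which $J_0$ has integral eigenvalues is $(V_L\otimes F^{\otimes2})^{\langle\sigma\rangle}$, with $s^\pm=x^\pm\otimes e^{\pm J}$.

(3) $V$ is a simple current extension of this subalgebra.
\end{theorem}
\pf Take $m$ as in Lemma \ref{rat}. The eigenvalues of $J_0$ lie in $\frac1m\Z$, so $e^{2\pi iJ_0/m}$ has finite order. Its fixed points in $V_{\bar0}$ form the subalgebra $U=C\otimes V_{m\Z J}$, where $C$ is the commutant of $J$ in $V_{\bar0}$. By Theorem \ref{orb}, $U$ is strongly rational with $\tilde c=c$, and $V$ is a simple current extension of $U$. Let $V^+\subset V$ be the subalgebra of integral $J_0$-eigenvalues. Then $V$ is a simple current extension of $V^+$ as well, which will give (3).

The superalgebra $C\otimes V_{\Z J}$ is also a simple current extension of $U$. It has trivial monodromy with $V^+$, since the eigenvalues of $J_0$ there are integers. Let $\widetilde V$ be the superalgebra given by Lemma \ref{join}. Modulo the simple currents of $V^+$, its grading group is cyclic, generated by the class of $e^J$. Let $n$ be the order of this class. We obtain an automorphism $\sigma$ of order $n$ with $\widetilde V^\sigma=V^+$ and $\sigma e^{\pm J}=\zeta^{\pm1}e^{\pm J}$.

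Since $V_{\Z J}=F^{\otimes2}$, we have $\widetilde V=W\otimes V_{\Z J}$ by \cite{GS}. As in Proposition \ref{fermion}, $W$ is strongly rational with $c=\tilde c=2$. By the first line of (\ref{n2}), $s^\pm=x^\pm\otimes e^{\pm J}$ for some $x^\pm\in W_1$. Now
$$Y(e^J,z)e^{-J}=z^{-1}(\1+zJ+\cdots),\qquad Y(e^{\pm J},z)e^{\pm J}=ze^{\pm2J}+\cdots.$$
So the second line of (\ref{n2}) gives
$$x^\pm_1x^\pm=0,\qquad x^+_1x^-=2\cdot\1,\qquad x^+_0x^-=0.$$
By Lemma \ref{lattice}, $W=V_L$ with $\C\otimes L=\C x^+\oplus\C x^-$.

As $\sigma$ fixes $s^\pm$, we have $\sigma x^\pm=\zeta^{\mp1}x^\pm$. Thus $\sigma$ preserves $\C\otimes L$ and permutes its weights in $W$, so it preserves $L$. Therefore $\zeta+\zeta^{-1}$ is an integer, and $n\in\{1,2,3,4,6\}$. \qed

\end{document}
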